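\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\rank}{rank}

\title{Travelling waves in superlinear reaction-diffusion equations\\ on cylinders: the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded solutions of
\[
\partial_t^2u-c\,\partial_tu+\Delta u+f(x,u)=0,\qquad t\in\R,\ x\in\Omega,
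\]
where $\Omega$ is a bounded cross-section of dimension $d$ and $f$ grows like a power $|u|^p$. Bakker, van den Berg and Vandervorst showed that hyperbolic stationary solutions force travelling waves of every speed $c\ne0$ when $d=1$, and when $d=2$ and $p\le3$. We determine the range of this principle in all dimensions. For non-dissipative $f$ it holds at every speed if $p\le(d+3)/(d-1)$, the critical endpoint included. For $(d+3)/(d-1)<p<(d+2)/(d-2)$ it holds at large speeds and can fail at small ones. For $p\ge(d+2)/(d-2)$ it can fail at all speeds. The nonlinearity need only be continuous, and a nonzero fixed point index takes the place of hyperbolicity.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A travelling wave in a cylinder replaces one stationary pattern on the cross-section by another. Stationary patterns are easier to find than waves, so it is useful to know when the former force the latter. Bakker, van den Berg and Vandervorst \cite{BBV} constructed a Floer homology which gives such a forcing theorem, even if the set of bounded solutions is not compact. They treated cross-sections of dimension one and two, and left higher dimensions and faster growth open. In this paper we find how far their theorem extends. The answer involves two Sobolev exponents, that of the cylinder and that of its cross-section.

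We first state the results, then relate them to earlier work, and finish the introduction with some open questions and a plan of the proof.

\subsection{Main results}

Let $d\ge1$. Let $\Omega\subset\R^d$ be a smooth bounded domain with Dirichlet or Neumann conditions, or let $\Omega$ be a flat torus. The function $\phi(s,x_0,x)=u(x_0+cs,x)$ solves $\partial_s\phi=\partial_{x_0}^2\phi+\Delta\phi+f(x,\phi)$ precisely when
\begin{equation}\label{TWE}
\partial_t^2u-c\,\partial_tu+\Delta u+f(x,u)=0\qquad\text{on }\R\times\Omega .
\end{equation}
As in \cite{BBV} we consider, for $1<p<\infty$,
\[
f_{\mathrm{odd},\pm}=\pm\alpha(x)|u|^{p-1}u+h(x,u),\qquad
f_{\mathrm{even},\pm}=\pm\alpha(x)|u|^{p}+h(x,u).
\]
We assume only that $\alpha\in C(\overline\Omega)$ is positive, that $h\in C(\overline\Omega\times\R)$, and that $h=o(|u|^p)$ as $|u|\to\infty$, uniformly in $x$. The case $f_{\mathrm{odd},-}$ is called \emph{dissipative}. Put
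\[
p_*=\frac{d+3}{d-1}\quad(p_*=\infty\text{ if }d=1),\qquad
p_S=\frac{d+2}{d-2}\quad(p_S=\infty\text{ if }d\le2).
\]

Let $\cS\subset C(\overline\Omega)$ be the set of stationary solutions of \eqref{TWE}. They are critical points of
\[
J(z)=\int_\Omega\tfrac12|\nabla z|^2-F(x,z)\,dx,\qquad F(x,u)=\int_0^uf(x,v)\,dv .
\]
A \emph{travelling wave} is a bounded non-stationary solution of \eqref{TWE} with $c\neq 0$. Waves are counted up to translation in $t$. The limit sets $\alpha(u)$ and $\omega(u)$ of a wave, at $t=-\infty$ and $t=+\infty$, are disjoint, nonempty, connected subsets of $\cS$; see section~\ref{sec:trunc}.

The set $\cS$ is the fixed point set of the completely continuous map
\[
T(z)=(1-\Delta)^{-1}\big(f(\cdot,z)+z\big)\qquad\text{on }C(\overline\Omega).
\]
We call $K\subset\cS$ \emph{isolated} if it is compact and open in $\cS$. It then has a Leray--Schauder fixed point index $\ind K\in\Z$. If $f_u$ is continuous and $z\in\cS$ is hyperbolic, meaning that $\Delta+f_u(x,z)$ has trivial kernel, then $\{z\}$ is isolated and has index $\pm1$.

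\begin{introthm}\label{thmA}
Let $K\subset\cS$ be isolated, and assume one of the following.
\begin{itemize}
\item[(i)] $f$ is dissipative, $p>1$ is arbitrary, $c\ne0$, and $\ind K\notin\{0,1\}$.
\item[(ii)] $f$ is not dissipative, $p\le p_*$, $c\neq0$, and $\ind K\ne0$.
\item[(iii)] $f$ is not dissipative, $p_*<p<p_S$, $|c|\ge c_0$, and $\ind K\neq0$. Here $c_0$ is a constant depending on $\Omega$, $f$ and $K$.
\end{itemize}
Then there is a travelling wave of speed $c$ with one limit set in $K$ and the other in $\cS\smallsetminus K$.
\end{introthm}

The first two parts of the next theorem contain \cite[theorem A]{BBV} as the special case of hyperbolic solutions with $d=1$, or with $d=2$ and $p\le3$.

\begin{introthm}\label{thmB}
Let $z_1,\dots,z_k$ be distinct isolated stationary solutions of nonzero index.
\begin{itemize}
\item[(1)] Let $f$ be dissipative and $c\ne0$. With at most one exception, each $\{z_i\}$ is a limit set of a wave of speed $c$, so there are at least $\lfloor k/2\rfloor$ such waves. If the $z_i$ are hyperbolic and $k$ is even, there is a further stationary solution.
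\item[(2)] Let $f$ not be dissipative. Suppose that $p\le p_*$ and $c\ne0$, or that $p<p_S$ and $|c|$ is large. Then each $\{z_i\}$ is a limit set of a wave of speed $c$, so there are at least $\lceil k/2\rceil$ such waves. If the $z_i$ are hyperbolic and $k$ is odd, there is a further stationary solution.
\end{itemize}
The following needs no given stationary solutions.
\begin{itemize}
\item[(3)] Let $f=f_{\mathrm{odd},+}$ be odd in $u$, $p\le p_*$ and $c\neq0$. For every $b\in(0,\infty)\smallsetminus J(\cS)$ there is a wave of speed $c$ with $J<b$ on one limit set and $J>b$ on the other. If $f\in C^\infty(\overline\Omega\times\R)$, or if $\cS$ is discrete, there are infinitely many waves of speed $c$.
\end{itemize}
\end{introthm}

Neither of the two exponents can be increased.

\begin{introthm}\label{thmC}
Let $d\ge2$ and $p>p_*$. Let $\Omega$ be star-shaped, with Dirichlet conditions, and let $f=|u|^{p-1}u$ or $f=|u|^p$. There is $c_1>0$ such that for $0<|c|<c_1$ the hyperbolic solution $z=0$ does not belong to a limit set of any wave.

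If $\Omega$ is a ball and $f=|u|^p$, there is no wave at all for $0<|c|<c_1$. If moreover $p\ge p_S$, there is no wave for any $c\neq0$.
\end{introthm}

For instance, when $d=2$ forcing holds at all speeds up to $p=5$, and for every larger $p$ it holds at large speeds. The number $\lfloor k/2\rfloor$ is also optimal, and the index condition cannot simply be dropped; see remark~\ref{rem:count}.

\subsection{Comparison to earlier work}

The closest result is that of \cite{BBV}. From there we take the classes of nonlinearities, the use of the Lyapunov function to obtain local $H^1$ bounds, and the plan of playing a direct sum property against a vanishing homology. We do not use the Floer complex, so transversality and unique continuation are not needed.

We work instead with Conley indices of Galerkin approximations. Fiedler, Scheel and Vishik \cite{FSV} used this method for dissipative problems, and part (1) of theorem~\ref{thmB} is essentially a version of their result. Our contribution concerns the non-dissipative cases, where their global compactness is not available. We replace it by comparing two bounded ranges of energy. A related forcing theory for nonlocal equations is developed in \cite{BB}. For monotone fronts in cylinders we refer to \cite{BN}.

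Song and Zou \cite{SZ} recently constructed a positive connecting orbit for the Lane--Emden equation in cylindrical coordinates, and they report an independent construction by Ao, Katayama and Wei. There $\Omega$ is a half-sphere, the speed is determined by $p$, and $p<p_*$.

At $p=p_*$ the local $H^1$ bound no longer gives compactness by itself. We show that a concentrating bubble would dissipate a definite amount of energy in no time, whereas the energy of the weak limit is continuous. This is an obstruction in the spirit of Kazdan and Warner, and it depends on $c\ne0$. The regularity lemma in that proof is due to Brezis and Kato \cite{BK}.

As $|c|\to\infty$, equation \eqref{TWE} approaches the semilinear heat equation on $\Omega$. Scheel \cite{Sch} studied this limit by means of invariant manifolds. For the heat equation, a priori bounds were proved by Cazenave and Lions \cite{CL} for $p<(3d+8)/(3d-4)$, and by Quittner \cite{Q} for all $p<p_S$. Our theorem~\ref{thm:fast} is an elliptic counterpart of Quittner's bound. It starts from the same energy inequality, but uses a recursion over time scales in place of maximal regularity.

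\subsection{Future work}

Our counterexamples use Dirichlet conditions, and we do not know whether $p_*$ is also sharp for Neumann or periodic conditions. For $p_*<p<p_S$ we do not determine the exact set of speeds at which a given stationary solution is a limit of a wave. Theorem~\ref{thmA} also says nothing about sets of index zero with nontrivial critical groups, such as nondegenerate circles of solutions on a torus.

\subsection{Outline of the paper}

In section~\ref{sec:trunc} we lower the growth of $f$ beyond a height $R$ and introduce finite-dimensional approximations. Section~\ref{sec:cpt} gives $L^\infty$ bounds which depend on the energy but not on $R$. In section~\ref{sec:hom} we identify the Conley index of a range of energies with the homology of sublevel sets. We also show that the homology below a level $b$ dies, up to one class in the dissipative case, below a level $b'$ which again does not depend on $R$. A set $K$ that no wave enters or leaves would contribute classes that survive, and this proves theorems~\ref{thmA} and~\ref{thmB} in section~\ref{sec:app}. Theorem~\ref{thmC} is proved in section~\ref{sec:sharp}.

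\section{The truncated problem}\label{sec:trunc}

\subsection{Bounded solutions}

Let $A=1-\Delta$ with the chosen boundary conditions. Its form domain $X$ is $H^1_0(\Omega)$ or $H^1(\Omega)$, with $\|u\|_X^2=\int|\nabla u|^2+u^2$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and pairing of $L^2(\Omega)$. Put $g=f+u$ and $G=F+u^2/2$.

Until section~\ref{sec:sharp} we use the variable $s=t/c$ and set $\eps=c^{-2}$. Then \eqref{TWE} reads
\begin{equation}\label{eq}
\eps u''-u'=Au-g(x,u)=J'(u).
\end{equation}
By linear elliptic theory, a bounded weak solution is bounded in $W^{2,r}(I\times\Omega)$ for every $r<\infty$, uniformly over unit intervals $I$. Its energy satisfies
\begin{equation}\label{energy}
E=J(u)-\tfrac\eps2\|u'\|^2,\qquad E'=-\|u'\|^2 .
\end{equation}
The translates of $u$ are precompact in $C^1_{\rm loc}$ and $\int_\R\|u'\|^2<\infty$. So the two limit sets are nonempty connected subsets of $\cS$, on which $J$ takes the values $E(-\infty)$ and $E(+\infty)$. These values differ unless $u$ is stationary.

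\subsection{The truncation}

Replacing $u$ by $-u$, we may assume that $f$ is not of type $f_{\mathrm{even},-}$. Fix $R_0\ge1$ with $f(x,u)\ne0$ for $|u|\ge R_0$. We call a half-line $\pm u>0$ \emph{focusing} if $uf>0$ on it for $|u|\ge R_0$, and \emph{absorbing} otherwise. Both half-lines are focusing for $f_{\mathrm{odd},+}$, only the positive one is for $f_{\mathrm{even},+}$, and neither is for $f_{\mathrm{odd},-}$. Set
\begin{equation}\label{q}
q=1+\min\Big\{\frac2d,\ \frac{2(p-1)}{p+1}\Big\}\in(1,p).
\end{equation}
Fix $R_1\ge R_0+2$ so large that on focusing half-lines, for $|u|\ge R_1$,
\[
C^{-1}|u|^{p+1}\le ug\le C|u|^{p+1},\qquad (q+1)G\le ug .
\]
For $R_1\le R\le\infty$ define $g_R$ as follows.
\begin{itemize}
\item On a focusing half-line, $g_R=g$ for $|u|\le R$, and $g_R(x,u)=g(x,\pm R)(|u|/R)^q$ for $\pm u\ge R$.
\item On an absorbing half-line, $g_R=\chi(|u|)g$. Here $\chi$ is a fixed continuous function with values in $[0,1]$, equal to $1$ on $[0,R_0+1]$ and to $0$ on $[R_0+2,\infty)$.
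\end{itemize}
Let $G_R$, $J_R$, $E_R$ and $T_R$ be the corresponding primitive, functional, energy and fixed point map. The truncated equation is
\begin{equation}\label{eqR}
\eps u''-u'=Au-g_R(x,u)=J_R'(u).
\end{equation}
The facts in the previous subsection apply to it as well.

If the half-line $\pm u>0$ is absorbing, every bounded solution of \eqref{eq} or \eqref{eqR} satisfies $\pm u\le R_0$. Indeed, some limit of translates attains the supremum of $\pm u$, and a value above $R_0$ would contradict the strong maximum principle or Hopf's lemma. Consequently, \emph{\eqref{eq} and \eqref{eqR} have the same solutions with $|u|\le R$, and these have the same energies.}

From now on, constants are independent of $R$ unless we say otherwise. With $\gamma_R(v)=\min\{v^p,R^{p-q}v^q\}$ we have
\begin{equation}\label{growth}
|g_R|\le C\big(1+\gamma_R(|u|)\big),\qquad G_R\ge-C,\qquad ug_R\ge-C,\qquad (q+1)G_R\le ug_R+C .
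\end{equation}
For the last inequality, note that $ug_R-(q+1)G_R$ does not depend on $u$ beyond the height $R$. On focusing half-lines we also have $|g_R|\ge C^{-1}\gamma_R(|u|)$ for $|u|\ge R_1$. Define
\[
Y(u)=1+\|u\|_X^2+\int_\Omega|u\,g_R(x,u)|\,dx .
\]

\begin{lemma}\label{lem:struct}
Fix $\mu\in(2,q+1)$. There are $\kappa,C_0,C>0$ such that
\begin{align}
\kappa Y(u)&\le C_0+\mu J_R(u)-\langle J_R'(u),u\rangle,\label{AR}\\
-\langle J_R'(u),\zeta\rangle&\le\tfrac\kappa4Y(u)+CY(\zeta)\label{young}
\end{align}
for all $u,\zeta\in X$ (bounded ones, if $R=\infty$).
\end{lemma}

\begin{proof}
Inequality \eqref{AR} is the usual consequence of the Ambrosetti--Rabinowitz condition. By \eqref{growth},
\[
\mu J_R(u)-\langle J_R'(u),u\rangle\ge\Big(\frac\mu2-1\Big)\|u\|_X^2+\Big(1-\frac\mu{q+1}\Big)\int ug_R-C .
\]
For \eqref{young} it suffices to prove, for $0<\delta<1$ and real numbers $u,\zeta$, that
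\[
g_R(x,u)\zeta\le\delta|ug_R(x,u)|+C_\delta\big(1+\zeta^2+|\zeta g_R(x,\zeta)|\big).
\]
If $|u|\le R_1$, or if $u$ lies on an absorbing half-line, then $|g_R(x,u)|\le C$ and this is clear. Otherwise $g_R(x,u)$ has the sign of $u$, and we may assume that $\zeta$ has that sign too. The case $|\zeta|\le\delta|u|$ is trivial. If $|\zeta|>\delta|u|$, then
\[
|g_R(x,u)|\le C\gamma_R(|\zeta|/\delta)\le C\delta^{-p}\gamma_R(|\zeta|)\le C\delta^{-p}\big(1+|g_R(x,\zeta)|\big).\qedhere
\]
\end{proof}

\subsection{Finite-dimensional approximations}

Let $e_1,e_2,\dots$ be the eigenfunctions of $A$, with $e_1>0$ in $\Omega$. Let $V_n$ be the span of the first $n$, and $P_n$ the orthogonal projection onto $V_n$. For $R<\infty$, an \emph{approximation} of $J_R$ is a smooth Morse function $J_n$ on $V_n$ with
\begin{equation}\label{approx}
|J_n(u)-J_R(u)|\le\frac1n,\qquad
\big\|\nabla J_n(u)-Au+P_ng_R(\cdot,u)\big\|\le\frac1{n(1+\|u\|)} .
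\end{equation}
Approximations exist because smooth Morse functions are dense in the strong $C^1$ topology \cite{H}. By adding a small constant we can make finitely many prescribed numbers regular values. We consider the ordinary differential equation
\begin{equation}\label{eqn}
\eps u''-u'=\nabla J_n(u),\qquad u(s)\in V_n .
\end{equation}
Its energy $E_n=J_n(u)-\frac\eps2\|u'\|^2$ satisfies $E_n'=-\|u'\|^2$.

After enlarging $C_0$, inequality \eqref{AR} holds for every $J_n$ as well. Fix $a$ with $\mu(a+3)+C_0\le-1$. For each of $J_R$ and $J_n$ we then have
\begin{equation}\label{radial}
\langle J'(u),u\rangle\le-1\qquad\text{whenever }J(u)\le a+3 .
\end{equation}
So all critical values exceed $a+3$, and every bounded solution of \eqref{eqR} or \eqref{eqn} on $\R$ has energy greater than $a$. By \eqref{AR}, each $J_n$ has finitely many critical points below any given level.

\section{Regularity and compactness}\label{sec:cpt}

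\subsection{Energy bounds}

Let $u$ be a bounded solution of \eqref{eqR} on an interval where $a\le E_R\le b$. On this interval
\begin{equation}\label{holder}
\int\|u'\|^2\le b-a,\qquad \|u(s)-u(s')\|\le(b-a)^{1/2}|s-s'|^{1/2}.
\end{equation}
Let $\phi(s)\ge0$ be a Lipschitz cutoff supported in the interval, and let $\zeta\in X$. In \eqref{AR} we substitute $J_R=E_R+\frac\eps2\|u'\|^2$ and
\[
\langle J_R'(u),u\rangle=\langle J_R'(u),\zeta\rangle+\langle\eps u''-u',u-\zeta\rangle .
\]
Multiplying by $\phi^2$ and integrating by parts gives
\begin{equation}\label{basic}
\begin{split}
\kappa\int\phi^2Y(u)\le{}&\int\phi^2\Big(C_0+\mu b+\big(1+\tfrac\mu2\big)\eps\|u'\|^2-\langle J_R'(u),\zeta\rangle\Big)\\
&+\int\phi\,(\phi+2\eps\phi')\langle u',u-\zeta\rangle .
\end{split}
\end{equation}
Both \eqref{holder} and the case $\zeta=0$ of \eqref{basic} also hold for solutions of \eqref{eqn}. We write $3I$ for the interval with the same centre as $I$ and three times its length.

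\begin{lemma}\label{lem:local}
Let $|I|=1$ and $\eps\le\bar\eps$. Let $u$ be a bounded solution of \eqref{eqR} or \eqref{eqn} on $3I$ with energy in $[a,b]$. Then
\[
\int_IY(u)\,ds+\sup_{3I}\|u\|\le C(b,\bar\eps).
\]
\end{lemma}

\begin{proof}
Take $\zeta=0$ and $\phi=1$ on $I$ in \eqref{basic}. The last integrand is at most $\frac\kappa2\phi^2Y(u)+C\|u'\|^2$, which gives the first bound. The second then follows from \eqref{holder}.
\end{proof}

\subsection{Convergence of the approximations}

\begin{lemma}\label{lem:galerkin}
Fix $R<\infty$, $\eps$ and $b$. Let $u_n$ be bounded solutions of \eqref{eqn} on $\R$ with $E_n\le b$, where $n\to\infty$. Then a subsequence converges in $C_{\rm loc}(\R;X)\cap C^1_{\rm loc}(\R;L^2)$ to a bounded solution of \eqref{eqR} with $E_R\le b$.
\end{lemma}

\begin{proof}
Here constants may depend on $R$ and $\eps$. By lemma~\ref{lem:local} and \eqref{holder}, $u_n$ is bounded in $H^1(I\times\Omega)$, uniformly over unit intervals $I$. By \eqref{q} this space embeds in $L^{2q}$. So $g_R(\cdot,u_n)$, and with it $\eps u_n''-Au_n$, is bounded in $L^2(I\times\Omega)$. For $w=\phi u_n$ with a smooth cutoff $\phi$ we have
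\[
\int\|\eps w''-Aw\|^2=\int\eps^2\|w''\|^2+2\eps\|w'\|_X^2+\|Aw\|^2 .
\]
Thus $u_n$ is bounded in $H^2(I;L^2)\cap H^1(I;X)\cap L^2(I;D(A))$, which embeds compactly in $C(\bar I;X)\cap C^1(\bar I;L^2)$. Any limit solves \eqref{eqR}, and the energies converge. The limit has uniformly local $H^1$ bounds and $q<p_*$, so it is bounded by the subcritical elliptic bootstrap.
\end{proof}

\subsection{Bounds at every speed}

\begin{theorem}\label{thm:all}
Let $p\le p_*$, and fix $\eps>0$ and $b$. There is $M$, independent of $R$, such that every bounded solution of \eqref{eqR} with $E_R\le b$ satisfies $|u|\le M$.
\end{theorem}

\begin{proof}
Constants may depend on $\eps$ and $b$. The solutions are bounded in $H^1(I\times\Omega)$, uniformly over unit intervals. If $d=1$, then $g_R(\cdot,u)$ is bounded in every $L^r(I\times\Omega)$ with $r<\infty$, and linear estimates finish the proof. So let $d\ge2$, and put $N=d+1$ and $2^*=2N/(N-2)=p_*+1$. We have $|g_R|\le C(1+|u|^{p_*})$.

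\step1 We recall the regularity argument of \cite{BK}. There is $\delta_0>0$ with the following property. Let $I'\Subset I$ be bounded intervals, and let $w\in H^1(I\times\Omega)$ be a weak solution of \eqref{eqR}, for any $R\le\infty$, with
\[
\int_{I\times\Omega}|w|^{2^*}\le\delta_0 .
\]
Then $w$ is bounded in $W^{2,r}(I'\times\Omega)$, for each $r<\infty$, by a constant $C(I,I',r)$.

To see this, let $\beta=(2^*-2)/2$ and $w_L=\min\{|w|,L\}$. Let $\eta(s)$ be a cutoff in $I$, and put $\psi=\eta ww_L^\beta$. Test the equation with $\eta^2ww_L^{2\beta}$, and apply Young's inequality to the terms coming from $\eta'$ and from the first order derivative. This gives
\[
\|\psi\|_{H^1(\R\times\Omega)}^2\le C_\eta\int_{I\times\Omega}(1+|w|^{2^*})+C\int|w|^{2^*-2}\psi^2,
\]
with $C$ independent of $\eta$ and $L$. By the H\"older and Sobolev inequalities the last term is at most $C\delta_0^{2/N}\|\psi\|_{H^1}^2$, and it is absorbed if $\delta_0$ is small. Letting $L\to\infty$, we obtain a local bound for $w$ in $L^r$ with $r=(2^*)^2/2>2^*$. Linear estimates improve an exponent $r$ to $r'$, where $1/r'=p_*/r-2/N$. The gain $1/r-1/r'$ is positive and increasing for $r>2^*$, so finitely many steps prove the claim.

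\step2 Suppose that the theorem fails. After translation there are solutions $u_j$, with parameters $R_j$, such that $\|u_j(0)\|_\infty\to\infty$. Pass to a subsequence such that $R_j\to R\in[R_1,\infty]$, such that $u_j\to u$ weakly in $H^1_{\rm loc}$ and almost everywhere, and such that the measures $\|u_j(s)\|_{2^*}^{2^*}\,ds$ converge vaguely to a Radon measure $\nu$ on $\R$.

Since $g_{R_j}\to g_R$ locally uniformly, $u$ is a weak solution of \eqref{eqR}. Step 1 applies to $u$ on all sufficiently short intervals. Hence $u\in W^{2,r}_{\rm loc}$ for all $r<\infty$, and $u$ satisfies the energy identity.

Choose $s_-<0<s_+$ which are not atoms of $\nu$. For large $j$, step 1 applies to $u_j$ on fixed intervals around $s_\pm$. So $u_j\to u$ in $C^1$ near $\{s_\pm\}\times\overline\Omega$. Therefore
\[
\int_{s_-}^{s_+}\|u_j'\|^2=E_{R_j}(s_-)-E_{R_j}(s_+)\longrightarrow E_R(s_-)-E_R(s_+)=\int_{s_-}^{s_+}\|u'\|^2,
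\]
where the energies are those of $u_j$ and $u$ respectively. Together with weak convergence, this shows that $u_j'\to u'$ strongly in $L^2((s_-,s_+)\times\Omega)$.

\step3 Apply the Sobolev inequality on $\R\times\Omega$ to $w(\lambda s,x)$ and optimise over $\lambda>0$. The result is
\[
\|w\|_{L^{2^*}(\R\times\Omega)}\le C\|w'\|_{L^2(\R\times\Omega)}^{1/N}\|w\|_{L^2(\R;X)}^{1-1/N}.
\]
Take $w=\eta(u_j-u)$, where $\eta$ is supported in $(s_-,s_+)$ and equals $1$ near $0$. The first factor tends to zero by step 2 and Rellich's theorem, and the second is bounded. So $u_j\to u$ in $L^{2^*}$ near $\{0\}\times\Omega$. For large $j$, step 1 now applies to $u_j$ on a fixed interval around $0$. This bounds $\|u_j(0)\|_\infty$, a contradiction.
\end{proof}

\subsection{Bounds at large speeds}

\begin{theorem}\label{thm:fast}
Let $p<p_S$ and fix $b$. There is $M$, independent of $R$ and $c$, with the following property. If $R<\infty$ and $|c|\ge R^{(p-q)/(q-1)}$, then every bounded solution of \eqref{eqR} with $E_R\le b$ satisfies $|u|\le M$.
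\end{theorem}

\begin{proof}
Note that $\eps\le1$. No constant below depends on $\eps$ or $R$.

\step1 Define
\[
m(\tau)=\sup_{|I|=\tau}\frac1\tau\int_IY(u)\,ds\ge1 .
\]
By lemma~\ref{lem:local}, $m(1)\le C$. We claim that there is $C_1\ge1$ such that
\begin{equation}\label{rec}
m(\tau)\le C_1\big(m(\Lambda\tau)+\Lambda^{1/2}\big)\qquad\text{for all }\Lambda\ge3,\ \tau\ge\eps .
\end{equation}
Let $|I|=\tau$. In an interval of length $\Lambda\tau$ containing $3I$, choose a time at which $Y(u)\le m(\Lambda\tau)$, and let $\zeta$ be the value of $u$ at that time. By \eqref{holder},
\[
\sup_{3I}\|u-\zeta\|\le C(\Lambda\tau)^{1/2},\qquad\int_{3I}\|u'\|\le C\tau^{1/2}.
\]
Use \eqref{basic} with $\phi=1$ on $I$, $\phi=0$ outside $3I$, $0\le\phi\le1$ and $|\phi'|\le1/\tau$. Then $|\phi+2\eps\phi'|\le3$, and \eqref{young} gives
\[
\frac{3\kappa}4\int\phi^2Y(u)\le C\tau Y(\zeta)+C\eps+C\Lambda^{1/2}\tau .
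\]
This proves \eqref{rec}. By induction,
\[
m(\Lambda^{-j})\le C_\Lambda(2C_1)^j\qquad\text{for }0\le j\le j_*,
\]
where $j_*$ is the largest integer with $\Lambda^{-j_*}\ge\eps$.

\step2 Fix $s\in\R$. For $0\le j\le j_*$ choose $\zeta_j=u(s_j)$ with $|s_j-s|\le\Lambda^{-j}$ and $Y(\zeta_j)\le m(\Lambda^{-j})$. Since $p<p_S$, there is $\theta\in(0,1)$ with $\|w\|_{p+1}\le C\|w\|^{1-\theta}\|w\|_X^\theta$. Hence
\[
\|\zeta_{j+1}-\zeta_j\|_{p+1}\le C_\Lambda\big(\Lambda^{-(1-\theta)}(2C_1)^\theta\big)^{j/2}.
\]
The constant $C_1$ does not depend on $\Lambda$, so we can fix $\Lambda$ for which this series converges. With $\zeta=\zeta_{j_*}$ we obtain
\[
u(s)=\zeta+\xi,\qquad\|\zeta\|_{p+1}\le C,\qquad\|\xi\|\le C\eps^{1/2}.
\]

Put $W=|g_R(\cdot,u(s))|/(1+|u(s)|)$. We use the bound $\gamma_R(v)\le v^p$ where $|\xi|\le1+|\zeta|$, and the bound $\gamma_R(v)\le R^{p-q}v^q$ elsewhere. This gives
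\[
W\le C(1+|\zeta|)^{p-1}+CR^{p-q}|\xi|^{q-1}.
\]
Let $\ell=(p+1)/(p-1)$. Then $\ell>d/2$ because $p<p_S$, and $(q-1)\ell\le2$ by \eqref{q}. The assumption on $c$ yields
\[
\|W\|_\ell\le C+CR^{p-q}\eps^{(q-1)/2}\le C .
\]

\step3 Choose $2\le k<\infty$ so large that $1/r:=1/\ell+1/k<\min\{1,2/d\}$. Let $U=\sup|u|$. By H\"older's inequality and lemma~\ref{lem:local},
\[
\|g_R(\cdot,u(s))\|_r\le\|W\|_\ell\,\big\|1+|u(s)|\big\|_k\le C(1+U)^{1-2/k}\qquad\text{for all }s .
\]
The linear equation $(-\eps\partial_s^2+\partial_s+A)u=g_R$ has a unique bounded solution, by the maximum principle. It is
\[
u(s)=\int_0^\infty\!\!\int_\R\frac{e^{-(s-s'-\tau)^2/4\eps\tau}}{\sqrt{4\pi\eps\tau}}\;e^{-\tau A}g_R(\cdot,u(s'))\,ds'\,d\tau .
\]
The Gaussian has mass one, and $\|e^{-\tau A}\|_{L^r\to L^\infty}\le C(1+\tau^{-d/2r})e^{-\tau}$ is integrable in $\tau$. Hence $U\le C(1+U)^{1-2/k}$, which bounds $U$.
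\end{proof}

\section{The homology of a range of energies}\label{sec:hom}

\subsection{The Conley index}

We regard \eqref{eqn} as a local flow for $(u,v)=(u,u')$ in $V_n\times V_n$. The function $E_n=J_n(u)-\frac\eps2\|v\|^2$ decreases strictly along nonconstant orbits. The rest points are the points $(z,0)$ with $\nabla J_n(z)=0$. Each eigenvalue $\sigma$ of the Hessian of $J_n$ at $z$ contributes the two roots of $\eps\lambda^2-\lambda=\sigma$ to the linearisation. So the rest points are hyperbolic, and the unstable dimension is $n$ plus the Morse index of $z$.

Homology has coefficients in $\Z_2$. For a compact isolated invariant set $S$, let $\HC_*(S)$ be the reduced homology of $N/L$, where $(N,L)$ is any compact index pair. Put $\varrho(S)=\dim\HC_*(S)$. We use the following standard facts \cite{C,Sal}.
\begin{itemize}
\item The index does not depend on the pair, and it is additive over disjoint unions.
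\item The indices of an attractor in $S$, of $S$, and of the dual repeller form a long exact sequence.
\item Suppose that $S$ has a Morse decomposition into finitely many hyperbolic rest points, of unstable dimensions $k_i$. Then $\varrho(S)<\infty$, and $\HC_*(S)$ has Euler characteristic $\sum_i(-1)^{k_i}$.
\end{itemize}

For regular values $a\le\beta<\beta'$ of $J_n$, let $S[\beta,\beta']$ be the union of the bounded complete orbits on which $\beta\le E_n\le\beta'$. Write $J_n^\beta=\{J_n<\beta\}$.

\begin{lemma}\label{lem:conley}
The set $S[\beta,\beta']$ is a compact isolated invariant set, and
\[
\HC_k(S[\beta,\beta'])\cong H_{k-n}(J_n^{\beta'},J_n^\beta).
\]
\end{lemma}

\begin{proof}
\step1 Let $\Sigma=\{\beta\le E_n\le\beta'\}$. Along an orbit in $\Sigma$, \eqref{holder} controls $u$ on bounded time intervals, and then the energy controls $v$. So orbits cannot blow up while they are in $\Sigma$. By lemma~\ref{lem:local}, all orbit segments of duration $3$ in $\Sigma$ lie in a single compact set.

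Let $N$ be the set of end points of such segments, and let $L=N\cap\{E_n=\beta\}$. Then $N$ is compact and its maximal invariant set is $S[\beta,\beta']$. This set lies in the interior of $N$ and misses $L$, since its orbits join rest points with energies in $(\beta,\beta')$. An orbit can leave $N$ only through $L$, and orbits starting in $L$ leave at once. Thus $(N,L)$ is an index pair.

Now follow the flow on $\{E_n\le\beta'\}$ for time $3$, stopping each orbit when it reaches $\{E_n\le\beta\}$. This is a continuous deformation, because $E_n$ decreases strictly at the level $\beta$. It preserves $N\cup\{E_n\le\beta\}$ and ends in that set. Hence $N/L$ is homotopy equivalent to $\{E_n\le\beta'\}/\{E_n\le\beta\}$. Since $\beta$ and $\beta'$ are regular values of $E_n$, we get
\[
\HC_*(S[\beta,\beta'])\cong H_*(\{E_n<\beta'\},\{E_n<\beta\}).
\]

\step2 Put $Q_\beta=(J_n^\beta\times V_n)\cup\{v\ne0\}$. The set $\{E_n<\beta\}\subset Q_\beta$ is the union of the open sets $J_n^\beta\times V_n$ and $\{E_n<\beta,\ v\ne0\}$. The inclusion of the second one into $\{v\neq0\}$ is a homotopy equivalence, as one sees by stretching $v$. The two covers have the same intersection. By the Mayer--Vietoris sequence, $\{E_n<\beta\}\subset Q_\beta$ induces an isomorphism in homology, and likewise for $\beta'$. Excision gives
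\[
H_*(Q_{\beta'},Q_\beta)\cong H_*\big((J_n^{\beta'},J_n^\beta)\times(V_n,V_n\smallsetminus0)\big),
\]
and the K\"unneth formula completes the proof.
\end{proof}

\subsection{Uniform vanishing}

The radial deformation in the next proof is standard for superlinear functionals; see \cite{W}. What matters here is that $b'$ does not depend on $R$ or $n$.

\begin{lemma}\label{lem:vanish}
Assume that $f$ is dissipative or that $p<p_S$. For every $b>a+3$ there are $b'>b$, $R_2\ge R_1$ and $n_0$ with the following property. For $R_2\le R<\infty$, $n\ge n_0$, and any approximation $J_n$ of $J_R$, the map
\[
\iota\colon H_*(J_n^b,J_n^a)\to H_*(J_n^{b'},J_n^a)
\]
induced by inclusion has rank at most one if $f$ is dissipative, and is zero otherwise.
\end{lemma}

\begin{proof}
In the dissipative case $|J_n(u)-\frac12\|u\|_X^2|\le C$. So $J_n$ has a minimum, and $J_n^a=\emptyset$. There is a ball between $J_n^b$ and $J_n^{b'}$ if $b'$ is large, which proves the claim. From now on let $f$ be non-dissipative.

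\step1 By \eqref{AR} there is $\rho$ such that $\langle\nabla J_n(u),u\rangle\le-1$ whenever $J_n(u)\le b$ and $\|u\|_X\ge\rho$. Let $\vartheta\colon X\to[0,1]$ be continuous, equal to $0$ for $\|u\|_X\le\rho$ and to $1$ for $\|u\|_X\ge\rho+1$. On $J_n^b$ the deformation
\[
u\mapsto e^{\lambda\vartheta(u)}u,\qquad0\le\lambda\le b-a,
\]
does not increase $J_n$. It ends in $B\cup J_n^a$, where $B$ is the open ball in $V_n$ of $X$-radius $(\rho+1)e^{b-a}$. Since $G_R\ge-C$, we can require that $b'>\sup_BJ_n$. By excision, the image of $\iota$ lies in the image of $H_*(B,B\cap J_n^a)$.

By \eqref{radial}, the inclusion $J_n^a\subset J_n^{a+3}$ is a homotopy equivalence, with inverse $u\mapsto e^3u$. It therefore suffices to show that
\begin{equation}\label{incl}
(B,B\cap J_n^a)\subset(J_n^{b'},J_n^{a+3})
\end{equation}
induces zero in homology.

\step2 We have $|g_R|\le C(1+|u|^p)$, and $X\subset L^{p+1}$ is compact. So there is $m$, independent of $R$ and $n$, such that the deformation
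\[
u\mapsto u-\lambda(1-P_m)u,\qquad0\le\lambda\le1,
\]
changes $\int G_R$ by at most $1$ on $B$. It does not increase $\|u\|_X$. Let $n\ge n_0=m+1$ and put
\[
D=\overline B\cap V_m,\qquad Z=\{u\in D:J_\infty(u)\le a+2\}.
\]
These compact sets do not depend on $R$ or $n$, and $J_R=J_\infty$ on $D$ for large $R$. By \eqref{approx}, the map \eqref{incl} is then homotopic, as a map of pairs, to one which factors through $(D,Z)$.

\step3 Let $\Gamma$ be the cone of those $u\in V_{m+1}$ which take some value on a focusing half-line. As $\lambda\to\infty$ we have $J_\infty(\lambda u)\to-\infty$, uniformly on compact subsets of $\Gamma$. Outside $\Gamma$ the function $J_\infty$ is bounded below, so \eqref{radial} shows that $Z\subset\Gamma$.

The set $Z$ contracts inside $\Gamma$ along straight lines, to $e_{m+1}$ for $f_{\mathrm{odd},+}$ and to $e_1$ for $f_{\mathrm{even},+}$. First dilate $Z$ by a large factor, and then apply the dilated contraction. In view of \eqref{radial}, this contracts $Z$ within a compact set
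\[
Z'\subset V_{m+1}\cap\{J_\infty\le a+2\}.
\]
If $Z$ is empty, let $Z'$ be one point of the set on the right.

Let $D'$ be a closed ball in $V_{m+1}$ containing $D$ and $Z'$. Since $D$ and $D'$ are convex, the map $H_k(D,Z)\to H_k(D',Z')$ is the map $\widetilde H_{k-1}(Z)\to\widetilde H_{k-1}(Z')$, which is zero. Finally take $R_2\ge\max_{D'}\|u\|_\infty$ and $b'>1+\max_{D'}J_\infty$. Then $(D',Z')\subset(J_n^{b'},J_n^{a+3})$, so \eqref{incl} induces zero.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of theorem~\ref{thmA}]
Let $K$ be a nonempty isolated set, and let $f$ and $p$ be as in (i), (ii) or (iii). We suppose that no wave of speed $c$ joins $K$ and $\cS\smallsetminus K$, in either direction, and deduce that the index condition fails.

\step1 We choose the parameters. Let $b=\max_KJ+2$, and take $b'$ and $R_2$ from lemma~\ref{lem:vanish}. In case (i) let $M=R_0$. In cases (ii) and (iii) take $M$ from theorem~\ref{thm:all} or theorem~\ref{thm:fast} respectively, at the level $b'$. Fix a finite
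\[
R>\max\{M,\ R_2,\ \max_K\|z\|_\infty\}.
\]
In case (iii) set $c_0=R^{(p-q)/(q-1)}$. Now every bounded solution of \eqref{eqR} with $E_R\le b'$ solves \eqref{eq}.

In particular, the critical points of $J_R$ with $J_R\le b'$ form a subset of $\cS$ which contains $K$ and is compact in $C^1(\overline\Omega)$. Write it as a disjoint union $K\cup K'$ of compact sets. Let $O$ and $O'$ be the open $r$-neighbourhoods of $K$ and $K'$ in $X$. We take $r$ so small that their closures are disjoint and $J_R<b-1$ on $\overline O$.

Choose approximations $J_n$ for which $b$ and $b'$ are regular values. By lemma~\ref{lem:galerkin}, for large $n$ all critical points of $J_n$ below the level $b'$ lie in $O\cup O'$.

\step2 We claim that for large $n$ no orbit in $S[a,b']$ has one end in $O$ and the other in $O'$. Suppose that $u_n$ are such orbits, along a subsequence, and put
\[
\mathcal T_n=\{s:u_n(s)\notin O\cup O'\}.
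\]
There is $\delta>0$ such that $\int_{s-1}^{s+1}\|u_n'\|^2\ge\delta$ for all large $n$ and all $s\in\mathcal T_n$. Otherwise lemma~\ref{lem:galerkin} would give a solution which is constant on $[-1,1]$ with value outside $O\cup O'$. That value would be a critical point of $J_R$ of level at most $b'$, which is impossible.

By \eqref{holder}, $\mathcal T_n$ is therefore covered by at most $(b'-a)/\delta$ intervals of length $4$. Pass to a subsequence and merge intervals which stay at bounded distance. We obtain $L>0$ and times $s_n^1<\dots<s_n^k$ with
\[
s_n^{i+1}-s_n^i\to\infty,\qquad\mathcal T_n\subset\bigcup_i\,[s_n^i-L,s_n^i+L].
\]
On each complementary interval $u_n$ stays in one of $O$ and $O'$, and the first and last of these sets differ. So they differ on the two sides of some $s_n^i$, and we may take $i$ and the direction of the change independent of $n$.

A limit of $u_n(s_n^i+\cdot)$ lies in $\overline O$ for $s<-L$ and in $\overline{O'}$ for $s>L$, or the other way round. By step 1 it is a travelling wave with one limit set in $K$ and the other in $K'$. This contradicts our assumption and proves the claim.

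\step3 Fix a large $n$. Write $S[a,b']=S^0\cup S^1$, where $S^0$ consists of the orbits with both ends in $O$, and $S^1$ of those with both ends in $O'$. There are finitely many rest points, so a sequence of connecting orbits converges, along a subsequence, to a finite chain of connecting orbits. Hence step 2 shows that $S^0$ and $S^1$ are closed. Also $E_n<b$ on $S^0$.

Let $S^1_-=S^1\cap S[a,b]$ and $S^1_+=S[b,b']$. These form an attractor-repeller pair in $S^1$, so
\[
\varrho(S^1_+)\le\varrho(S^1_-)+\varrho(S^1).
\]
In the exact sequence of the triple $(J_n^{b'},J_n^b,J_n^a)$, the rank of $\iota$ is determined by the three total dimensions. With lemma~\ref{lem:conley} and additivity we find
\begin{equation}\label{rank}
\begin{split}
2\rank\iota&=\varrho(S[a,b])+\varrho(S[a,b'])-\varrho(S[b,b'])\\
&=2\varrho(S^0)+\varrho(S^1_-)+\varrho(S^1)-\varrho(S^1_+)\ \ge\ 2\varrho(S^0).
\end{split}
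\end{equation}

\step4 We show that $\varrho(S^0)\ge|\ind K|$. The rest points in $S^0$ correspond to the critical points of $J_n$ in $O\cap V_n$. So the Euler characteristic of $\HC_*(S^0)$ is $(-1)^n\deg(\nabla J_n,O\cap V_n,0)$. The operator $A$ is positive definite on $V_n$, and by \eqref{approx} the map $A^{-1}\nabla J_n$ differs from $\mathrm{id}-P_nT_R$ by at most $1/n$ in $X$. For large $n$ this degree is thus the fixed point index of the completely continuous map $T_R\colon X\to X$ on $O$.

It remains to compare this with the index in $C(\overline\Omega)$. Let $g^\flat$ agree with $g_R$ for $|u|\le R$ and be constant in $u$ on each of the half-lines $\pm u\ge R$. Let $T^\flat$ be the corresponding map. Along the linear homotopy from $T_R$ to $T^\flat$, the fixed points in a bounded subset of $X$ are bounded in $C^1(\overline\Omega)$, by the subcritical bootstrap. If $r$ was chosen small, those in $\overline O$ are therefore uniformly close to $K$. They then satisfy $|z|\le R$, are fixed by $T_R$, and belong to $K$. So $T_R$ and $T^\flat$ have the same index on $O$.

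The map $T^\flat$ sends both $X$ and $C(\overline\Omega)$ continuously and compactly into $X\cap C(\overline\Omega)$. By the commutativity property of the index \cite{GD}, its index at $K$ is the same in all three spaces. Finally, $T^\flat=T$ near $K$ in $C(\overline\Omega)$. Hence the degree above equals $\ind K$.

\step5 By \eqref{rank} and step 4, $|\ind K|\le\rank\iota$. In cases (ii) and (iii), lemma~\ref{lem:vanish} gives $\ind K=0$.

In case (i) it gives $|\ind K|\le1$. Here $T_R$ has relatively compact range in $C(\overline\Omega)$ and fixed point set $\cS$, so $\cS$ is compact and $\ind\cS=1$. The same argument applied to $\cS\smallsetminus K$ gives $|1-\ind K|\le1$. Therefore $\ind K\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmB}]
A wave has only two limit sets, so the lower bounds on the number of waves follow from the statements which precede them.

For (1), suppose that neither $\{z_i\}$ nor $\{z_j\}$ is a limit set, with $i\ne j$. By theorem~\ref{thmA} both have index $1$. Then $\{z_i,z_j\}$ has index $2$, and theorem~\ref{thmA} gives a contradiction. An even number of hyperbolic solutions has even total index, so it cannot exhaust $\cS$, which has index $1$.

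For (2), apply theorem~\ref{thmA} to each $\{z_i\}$. If the $z_i$ are hyperbolic and $k$ is odd, then $K=\{z_1,\dots,z_k\}$ has odd index, so some wave has a limit set outside $K$.

For (3), let $K=\{z\in\cS:J(z)<b\}=\{z\in\cS:J(z)\le b\}$. This set is open in $\cS$, and it is compact by theorem~\ref{thm:all}. It is symmetric and contains $0$, so its index is odd by Borsuk's theorem. Theorem~\ref{thmA} gives the required wave. Each wave crosses only a bounded set of levels, so there are infinitely many waves if $(0,\infty)\smallsetminus J(\cS)$ is unbounded. If $\cS$ is discrete, it is countable and this holds. If $f$ is smooth, a Lyapunov--Schmidt reduction shows that $\cS$ is locally the critical set of a smooth function of finitely many variables, with the same critical values as $J$. Then $J(\cS)$ has measure zero by Sard's theorem.
\end{proof}

\section{Sharpness}\label{sec:sharp}

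We return to the variable $t$. The proof of theorem~\ref{thmC} uses a weighted form of Pohozaev's identity \cite{P}.

\begin{proof}[Proof of theorem~\ref{thmC}]
We may assume that $c>0$ and that $x\cdot\nu\ge0$ on $\partial\Omega$, where $\nu$ is the outer normal. If $f=|u|^p$, bounded solutions are nonnegative by the maximum principle. It is therefore enough to prove the first assertion for $f=|u|^{p-1}u$. Put
\[
e(t)=\|\partial_tu\|^2+\|\nabla u\|^2,\qquad E(t)=J(u)-\tfrac12\|\partial_tu\|^2,
\]
so that $E'=-c\|\partial_tu\|^2$.

\step1 A stationary solution has $J(z)=(\frac12-\frac1{p+1})\|z\|_{p+1}^{p+1}$, which is positive unless $z=0$. A wave has $E(-\infty)>E(+\infty)\ge0$. So if $0$ lies in one of its limit sets, then $\omega(u)=\{0\}$, and $u(t)\to0$ uniformly as $t\to+\infty$.

Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$. For large $t$ the bounded function $y=\|u\|^2$ satisfies
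\[
y''-cy'=2\big(e-\|u\|_{p+1}^{p+1}\big)\ge\lambda_1y .
\]
By comparison, $y=O(e^{-\gamma t})$, where $\gamma>0$ solves $\gamma^2+c\gamma=\lambda_1$. Local elliptic estimates give the same decay for $e$ and $E$. We take $c$ so small that $\gamma>\sqrt c$.

\step2 Define
\[
\beta=\frac{d+1}{p+1},\qquad\delta=\frac{d-1}2-\beta,\qquad P(t)=\int_\Omega\partial_tu\,(x\cdot\nabla u+\beta u)\,dx .
\]
The inequality $\delta>0$ is equivalent to $p>p_*$. We have $|P|\le C_2e$ with $C_2=C_2(\Omega,p)$. Differentiate $P$, insert the equation, and integrate by parts in $x$:
\begin{align*}
P'={}&cP+\Big(\beta-\frac d2\Big)\|\partial_tu\|^2+\Big(\beta-\frac{d-2}2\Big)\|\nabla u\|^2\\
&-\Big(\beta-\frac d{p+1}\Big)\|u\|_{p+1}^{p+1}-\frac12\int_{\partial\Omega}|\partial_\nu u|^2\,x\cdot\nu .
\end{align*}
The three coefficients in brackets are $-\frac12-\delta$, $\frac12-\delta$ and $\frac1{p+1}$. Hence
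\[
P'\le cP+E-\delta e .
\]
Multiply by $w=e^{\sqrt c\,t}$ and integrate over $\R$. There are no boundary terms, by step 1 at $+\infty$ and by boundedness at $-\infty$. We have
\[
\int wP'=-\sqrt c\int wP,\qquad\int wE=\sqrt c\int w\|\partial_tu\|^2,
\]
and therefore
\[
\delta\int we\le\big(C_2(c+\sqrt c)+\sqrt c\big)\int we .
\]
For small $c$ this forces $u\equiv0$, which proves the first assertion.

\step3 Let $\Omega$ be a ball and $f=|u|^p$. Nonzero stationary solutions are positive. There is at most one of them \cite{GNN}, and there is none if $p\ge p_S$ \cite{P}. The two limit sets of a wave are disjoint, so one of them must be $\{0\}$. This was excluded for small $|c|$. If $p\ge p_S$, then $\cS=\{0\}$ and there is no wave for any $c\ne0$.
\end{proof}

\begin{remark}\label{rem:count}
Some condition on $K$ is necessary in theorem~\ref{thmA}. For $f=|u|^p$ with Neumann conditions, integration over $\Omega$ shows that $\cS=\{0\}$, so there are no waves.

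The count in part (1) of theorem~\ref{thmB} is attained. Take Neumann conditions and a dissipative $f=f(u)$ of class $C^1$, with $f'$ bounded above and $2k+1$ simple zeros. Arrange that the $k+1$ local maxima of $F$ increase from left to right. After multiplying $f$ by a small constant, $\sup f'$ is less than the first positive eigenvalue $\lambda_2$ of $-\Delta$, and the zeros are hyperbolic. If $u$ is a bounded solution with cross-sectional mean $\bar u$, then $y=\|u-\bar u\|^2$ satisfies $y''-cy'\ge2(\lambda_2-\sup f')y$. So $y=0$, and $u$ does not depend on $x$.

In reversed time, the remaining equation describes a particle with friction $c>0$ in the potential $F$. A heteroclinic orbit has to start at a local maximum. For small $c$, the orbits which leave a maximum to the left pass over the lower maxima and escape, as they do for $c=0$. The orbit which leaves the last maximum to the right also escapes. Each of the other $k$ orbits is trapped in the adjacent well. There are thus exactly $k$ waves.
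\end{remark}

\end{document}
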